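\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,enumerate}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ma}{\mathsf{a}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}

\title{Optimal strong convergence rates for non-monotone\\
stochastic Ginzburg-Landau systems with\\ multiplicative space-time white noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
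\maketitle

\begin{abstract}
We prove that an explicit, fully discrete, nonlinearity-truncated Euler scheme converges in every $L^p$ with order $1/4$ in time and $1/2$ in space for dissipative reaction-diffusion systems driven by multiplicative space-time white noise. No monotonicity condition and no maximum principle is assumed, and the noise coefficient may grow superlinearly. The one-dimensional complex Ginzburg-Landau equation is covered for all values of its dispersion parameters. The rate is optimal: the minimal error achievable with $n$ linear functionals of the noise has exact order $n^{-1/6}$. The growth condition is optimal as well. For a drift of degree $q$ we allow every noise exponent below $(q+3)/4$, and at this exponent there is an equation for which every such method has infinite $L^p$-error for large $p$. The upper bounds come from a general theorem, valid for coloured noise in any dimension, whose only structural hypothesis is that the deterministic equation comes down from infinity at the rate predicted by scaling.
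\end{abstract}

\tableofcontents

\section{Introduction}

Explicit Euler approximations of stochastic equations with superlinear coefficients may have diverging moments (Hutzenthaler et al.~\cite{HJK}). Becker \& Jentzen~\cite{BJ} showed that truncating the nonlinearity yields temporal strong order almost $1/4$ for the real Ginzburg-Landau, or Allen-Cahn, equation with additive space-time white noise. Full discretizations, other schemes, and higher orders followed; see, e.g., Becker et al.~\cite{BGJK}, Br\'ehier et al.~\cite{BCH}, Liu \& Qiao~\cite{LQ1}, Wang~\cite{Wang}, Djurdjevac et al.~\cite{DGK}, and Anzeletti et al.~\cite{AGK}. These works use two features of the equation. The noise is additive, so it can be subtracted, and the drift is monotone (one-sided Lipschitz), so errors grow at a deterministic rate.

Much less is known without these features. For multiplicative white noise and globally Lipschitz coefficients, the orders $1/4$ in time and $1/2$ in space go back to Gy\"ongy~\cite{Gy}. For more general coefficients, \cite{Gy} and Anton et al.~\cite{ACQ} obtain convergence in probability. The strong and weak rates for the Allen-Cahn equation with multiplicative noise in Majee \& Prohl~\cite{MP}, Liu \& Qiao~\cite{LQ2}, and Zhang et al.~\cite{ZZC} concern trace class noise. Cui \& Hong~\cite{CH} treat the one-dimensional Cahn-Hilliard equation with multiplicative white noise. That equation is monotone in $H^{-1}$, where white noise is of trace class.

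In the absence of monotonicity, even smooth bounded coefficients do not guarantee any rate (Jentzen et al.~\cite{JMY}). The perturbation theory of Hutzenthaler \& Jentzen~\cite{HJ} gives rates from exponential moments, which are derived from It\^o's formula for a Lyapunov function. Its applications, such as~\cite{HJLP,HL}, are to equations with trace class noise. Cui \& Sun~\cite{CS} recently obtained rates for the Burgers equation with additive white noise, using the conservative form of its nonlinearity. For the complex Ginzburg-Landau equation with additive noise, Jans et al.~\cite{JLP} prove strong convergence on sets of large probability.

This article removes both restrictions for strongly dissipative systems, and it determines how fast the noise coefficient may grow. The main result is Theorem~\ref{thm:main}. We describe it first for one example. Let $T>0$, $\alpha,\lambda,\mu\in\R$, $\T=\R/\Z$, identify $\mathbb{C}$ with $\R^2$, and let $W$ be an $\R^k$-valued space-time white noise on $[0,T]\times\T$. Let $\xi\colon\T\to\mathbb{C}$ be Lipschitz continuous, and let $B\colon\mathbb{C}\to\R^{2\times k}$ satisfy
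\[
 |B(u)-B(v)|\le K(1+|u|+|v|)^{\gamma-1}|u-v|
 \qquad\text{for some }K<\infty,\ \gamma\in[1,\tfrac32).
\]
The coefficient $B$ may be degenerate. Consider
\begin{equation}\label{eq:cgl}
 dX_t=\big[(1+i\alpha)\partial_x^2X_t+\mu X_t-(1+i\lambda)|X_t|^2X_t\big]\,dt+B(X_t)\,dW_t,
 \qquad X_0=\xi .
\end{equation}
Write $A=(1+i\alpha)\partial_x^2$ and $F(u)=\mu u-(1+i\lambda)|u|^2u$. The drift is not monotone if $|\lambda|>\sqrt3$, and there is no maximum principle if $\alpha\ne0$. For $\alpha=\lambda=0$ and real data, \eqref{eq:cgl} is the Allen-Cahn equation with multiplicative white noise.

We use the truncated exponential Euler scheme of~\cite{BJ}, combined with collocation in space. Fix any $\chi>0$. For $M,N\in\N$ let $\tau=T/M$, $h=1/(2N+1)$, and $\delta=\sqrt\tau+h$. Let $I_N$ be trigonometric interpolation on the grid of mesh $h$. For a grid point $x$, let $\Delta W_l(x)$ be the average of $W_{(l+1)\tau}-W_{l\tau}$ over the grid cell centred at $x$. Set $Y_0=I_N\xi$ and
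\begin{equation}\label{eq:scheme}
 Y_{(l+1)\tau}=e^{\tau A}I_N\Big[Y_{l\tau}
 +\one_{\{\max_{\rm grid}|Y_{l\tau}|\le\delta^{-\chi}\}}
 \big(\tau F(Y_{l\tau})+B(Y_{l\tau})\Delta W_l\big)\Big].
\end{equation}
Intermediate times are reached by a partial step of the same form. With the fast Fourier transform, a step costs $O(N\log N)$ operations. We prove three statements.

First, \eqref{eq:cgl} has a global solution, and for every $p\in[1,\infty)$ there is $C<\infty$ such that for all $M,N\in\N$
\begin{equation}\label{eq:introupper}
 \sup_{t\in[0,T]}\sup_{x\in\T}\big(\E|X_t(x)-Y_t(x)|^p\big)^{1/p}\le C\big(M^{-1/4}+N^{-1/2}\big)
\end{equation}
(Corollary~\ref{cor:scheme}). The suprema can be moved inside the expectation at an arbitrarily small loss in the exponents.

Second, for $M=N^2$ the scheme uses $n\asymp N^3$ Gaussian variables, so its error is $O(n^{-1/6})$. If $B(\xi)\not\equiv0$, then every approximation $\tilde Y$ that is a function of $n$ prescribed linear functionals of $W$ satisfies
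\begin{equation}\label{eq:introlower}
 \sup_{t\in[0,T]}\big(\E\|X_t-\tilde Y_t\|_{L^2}^2\big)^{1/2}\ge c\,n^{-1/6}
\end{equation}
(Proposition~\ref{prop:lower}). Thus~\eqref{eq:scheme} is optimal up to a constant.

Third, the condition $\gamma<3/2$ cannot be relaxed. Take $\alpha=\lambda=\mu=0$, $\xi=1$, and $B(u)=\varepsilon|u|^{3/2}$ with real noise and any $\varepsilon>0$. Then, for large $p$, no approximation based on finitely many linear functionals of $W$ has a finite uniform error in $L^p$ (Proposition~\ref{prop:critical}).

We know of no earlier strong rate for~\eqref{eq:cgl} with multiplicative white noise, even in the Allen-Cahn case, nor with additive white noise when $|\lambda|>\sqrt3$. The general theorem treats systems with a drift of degree $q$ in any dimension. It gives the orders $\beta$ in time and $2\beta$ in space whenever $\gamma<1+\beta(q-1)$, where $\beta$ is the temporal regularity exponent of the linear equation. We prove the two optimality statements for white noise only.

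The key estimate is
\begin{equation}\label{eq:introexp}
 \E\exp\Big(a\int_0^T\|X_s\|_\infty^{q-1}\,ds\Big)<\infty\qquad\text{for every }a>0 .
\end{equation}
We obtain it by counting, without It\^o's formula. At amplitude $R$ the natural time scale is $R^{1-q}$. During one period of this length the integral in~\eqref{eq:introexp} increases by a bounded amount, and the deterministic flow halves the amplitude. The condition on $\gamma$ says that the noise prevents this halving only with a probability that vanishes as $R\to\infty$. Hence the number of periods in $[0,T]$ has superexponential tails. Errors, on the other hand, grow at most exponentially in the integral, whether or not the drift is monotone.

Several ingredients come from earlier work. Salins~\cite{Salins} proved non-explosion for scalar equations under the same relation between the exponents, by following the supremum norm through geometric levels. Our proof of~\eqref{eq:introexp} develops this idea. For systems with Lipschitz noise coefficients see Cerrai~\cite{Cerrai}. Bounding a linearized flow by the number of suitable time intervals is due to Cass et al.~\cite{CLL}. Kunick \& Tsatsoulis~\cite{KT} used this idea for the $\Phi^4_2$ equation, together with bounds that are independent of the initial value (``coming down from infinity'', cf.~\cite{MW}). The semilinear integrated version of the scheme in Section~\ref{sec:main} is taken from~\cite{BJ}. Lower bounds of order $n^{-1/6}$ for equations with Lipschitz coefficients are due to Davie \& Gaines~\cite{DG} and M\"uller-Gronbach \& Ritter~\cite{MR}. The cascade of peaks in Proposition~\ref{prop:critical} is in the spirit of Mueller~\cite{Mueller}.

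Section~\ref{sec:apriori} proves~\eqref{eq:introexp}, and Section~\ref{sec:strong} turns it into a perturbation estimate. Section~\ref{sec:main} contains the main theorem. Section~\ref{sec:examples} checks its hypotheses for concrete systems and for the scheme~\eqref{eq:scheme}. Section~\ref{sec:lower} proves the lower bounds.

\subsection{Notation}

Vectors and matrices carry the Euclidean norm $|\cdot|$. For functions on $\T^d$ we write $\|\cdot\|$ for the $L^\infty$-norm and $\|\cdot\|_{L^r}$ for the $L^r$-norm. The norm of $L^p(\P)$ is $\|\cdot\|_p$. For a random field $Z$ on $[0,T]\times\T^d$ and a random time $S\le T$ we put
\[
 Z^*_S=\sup_{t\le S}\|Z_t\|,\qquad Z^*=Z^*_T,\qquad [Z]_p=\sup_{t,x}\|Z_t(x)\|_p .
\]
The parabolic distance between $(t,x)$ and $(t',x')$ is $|t-t'|^{1/2}+|x-x'|$. Constants $c,C\in(0,\infty)$ may change from line to line. They may depend on the data of the equation and on exponents such as $p$, but never on discretization parameters or stopping times.

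\section{A priori bounds}\label{sec:apriori}

\subsection{Setting}\label{sec:setting}

Let $d,m,k\in\N$, $T>0$, $K\ge1$, $q>1$, $r\in(1,2]$, and $\gamma\ge1$. Put
\[
 \kappa=q-1,\qquad \beta=\frac12-\frac d2\Big(1-\frac1r\Big),
\]
and assume
\begin{equation}\label{eq:subcritical}
 \gamma<1+\beta\kappa .
\end{equation}
Then $\beta\in(0,\frac12)$ and $\gamma<q$. Fix $\vartheta\in(0,\beta)$ such that $\nu:=\vartheta\kappa-(\gamma-1)>0$.

Let $V=C(\T^d;\R^m)$ and let $\xi\in V$ be Lipschitz continuous. Let $\ma\in\R^{m\times m}$ satisfy $\langle\ma z,z\rangle>0$ for $z\neq0$, and put $A=\ma\Delta$. Let $F\colon\R^m\to\R^m$ and $B\colon\R^m\to\R^{m\times k}$ satisfy
\begin{equation}\label{eq:lip}
\begin{split}
 |F(u)-F(v)|&\le K(1+|u|+|v|)^{\kappa}|u-v|,\\
 |B(u)-B(v)|&\le K(1+|u|+|v|)^{\gamma-1}|u-v| .
\end{split}
\end{equation}
Our structural hypothesis concerns the equation without noise.
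\begin{enumerate}
\item[(D)] For every $t\in(0,1]$ and every mild solution $u\in C([0,t];V)$ of $\partial_su=Au+F(u)$, with arbitrary initial value, one has $\|u_t\|\le Kt^{-1/\kappa}$.
\end{enumerate}

Let $w^1,w^2,\dots$ be independent Brownian motions with respect to a normal filtration $(\cF_t)$. Let $\mathcal R\colon L^r(\T^d;\R^k)\to\ell^2$ be a bounded linear map. The noise $W$ is defined through its stochastic integrals,
\[
 \int_0^t\!\!\int g_s(y)\,W(ds,dy)=\sum_{j}\int_0^t(\mathcal Rg_s)_j\,dw^j_s .
\]
Matrix-valued integrands are integrated row by row. Space-time white noise corresponds to $d=1$, $r=2$, and $\mathcal R$ unitary, so that $\beta=\frac14$. We study mild solutions of
\begin{equation}\label{eq:spde}
 dX_t=[AX_t+F(X_t)]\,dt+B(X_t)\,dW_t,\qquad X_0=\xi .
\end{equation}

\subsection{Stochastic convolutions}\label{sec:conv}

The kernel $G_t$ of $e^{tA}$ is the periodization of $t^{-d/2}g(x/\sqrt t)$, where $g$ is the matrix-valued Schwartz function with Fourier transform $\exp(-4\pi^2|\cdot|^2\ma)$. Hence, for $0<t\le T+1$ and $i,j\in\{0,1\}$,
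\begin{equation}\label{eq:heat}
 \|G_t\|_{L^1}\le C,\qquad \|\partial_t^i\nabla^jG_t\|_{L^r}\le Ct^{\beta-\frac12-i-\frac j2}.
\end{equation}
For $\delta,u>0$ put $\omega_\delta(u)=u^{\beta-1/2}\min\{1,\delta/\sqrt u\}$. This is decreasing in $u$, and scaling gives
\begin{equation}\label{eq:omega}
 \|\omega_\delta\|_{L^{2/(1-2\theta)}(0,\infty)}=C_\theta\,\delta^{2(\beta-\theta)}<\infty
 \qquad\text{for }\theta\in[0,\beta).
\end{equation}
Call a measurable $\R^{m\times m}$-valued kernel $\cK(t,x;s,y)$ \emph{admissible} with constant $K'$ if it vanishes for $s\ge t$ and if, for $s<t\le t'\le T$,
\begin{equation}\label{eq:admissible}
\begin{split}
 \|\cK(t,x;s,\cdot)\|_{L^r}&\le K'(t-s)^{\beta-1/2},\\
 \|\cK(t',x';s,\cdot)-\cK(t,x;s,\cdot)\|_{L^r}&\le K'\omega_{\delta'}(t-s),
\end{split}
\end{equation}
where $\delta'$ is the parabolic distance between $(t,x)$ and $(t',x')$. By~\eqref{eq:heat}, the kernel $\one_{\{s<t\}}G_{t-s}(x-y)$ is admissible. For predictable fields $\varphi,\psi$ with values in $\R^m$ and $\R^{m\times k}$ we set
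\begin{align*}
 (\cD_\cK\varphi)_t(x)&=\int_0^t\!\!\int\cK(t,x;s,y)\varphi_s(y)\,dy\,ds,\\
 (\cS_\cK\psi)_t(x)&=\int_0^t\!\!\int\cK(t,x;s,y)\psi_s(y)\,W(ds,dy).
\end{align*}
For the heat kernel we write $\cD$ and $\cS$.

\begin{lemma}\label{lem:conv}
Assume the setting in Section~\ref{sec:setting}. Let $\cK$ be admissible, let $p$ be sufficiently large, let $[\varphi]_p+[\psi]_p<\infty$, and put $Z=\cD_\cK\varphi+\cS_\cK\psi$. Then $Z$ has a continuous version, and the following bounds hold with constants that depend on $\cK$ only through $K'$.
\begin{enumerate}[(i)]
\item At parabolic distance $\delta'$ one has $\|Z_{t'}(x')-Z_t(x)\|_p\le C([\varphi]_p+[\psi]_p)(\delta')^{2\beta}$.
\item One has $\|Z^*\|_p\le C([\varphi]_p+[\psi]_p)$.
\item If $\cK$ is the heat kernel, then
\[
 \|Z^*\|_p\le C\,\Big\|\int_0^T\|\varphi_s\|\,ds+\Big(\int_0^T\|\psi_s\|^{1/\vartheta}ds\Big)^{\vartheta}\Big\|_p .
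\]
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:conv}]
Let $H(s,y)$ be a deterministic kernel and put $f(s)=\|H(s,\cdot)\|_{L^r}$. The Burkholder-Davis-Gundy inequality bounds $\|\iint H\psi\,dW\|_p$ by $C\|(\int_0^T\|H(s,\cdot)\psi_s\|_{L^r}^2ds)^{1/2}\|_p$. Since $p\ge2\ge r$, Minkowski's inequality gives
\begin{equation}\label{eq:bdg1}
 \Big\|\iint H\varphi\,dy\,ds+\iint H\psi\,dW\Big\|_p\le C\|f\|_{L^2}([\varphi]_p+[\psi]_p).
\end{equation}
H\"older's inequality in time gives instead
\begin{equation}\label{eq:bdg2}
 \Big\|\iint H\psi\,dW\Big\|_p\le C\|f\|_{L^{2/(1-2\vartheta)}}
 \Big\|\Big(\int_0^T\|\psi_s\|^{1/\vartheta}ds\Big)^\vartheta\Big\|_p .
\end{equation}
Take $H=\cK(t',x';\cdot,\cdot)-\cK(t,x;\cdot,\cdot)$ with $t\le t'$. Then $f(s)\le K'\omega_{\delta'}(t-s)$ for $s<t$, and $f(s)\le K'\omega_{\delta'}(t'-s)$ for $t\le s<t'$. Thus~\eqref{eq:omega} and~\eqref{eq:bdg1} prove~(i). Since $Z_0=0$, Kolmogorov's continuity theorem yields the continuous version and~(ii). The same argument with~\eqref{eq:bdg2} and the exponent $2(\beta-\vartheta)>0$ bounds the stochastic term in~(iii). The other term is bounded by means of $\|G_t\|_{L^1}\le C$.
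\end{proof}

For a stopping time $S\le T$ we have
\begin{equation}\label{eq:local}
\begin{aligned}
 (\cS_\cK(\one_{(0,S]}\psi))_t&=(\cS_\cK\psi)_t&&\text{for }t\le S,\\
 (\cS(\one_{(0,S]}\psi))_t&=e^{(t-S)A}(\cS\psi)_S&&\text{for }t\ge S.
\end{aligned}
\end{equation}
The first identity follows from locality of the It\^o integral and continuity. The second follows from the semigroup property if $S$ takes finitely many values, and then in general by approximation and Lemma~\ref{lem:conv}(iii).

For globally Lipschitz coefficients, Lemma~\ref{lem:conv}(iii) and Picard iteration give a unique continuous mild solution. Truncating $F$ and $B$ therefore yields a unique maximal mild solution $X$ of~\eqref{eq:spde}, defined until $\|X_t\|$ becomes unbounded. It is adapted to the augmented filtration of $W$. This construction uses neither~(D) nor the upper bound on $\gamma$.

\subsection{A pathwise bound on the natural time scale}

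\begin{lemma}\label{lem:step}
Assume the setting in Section~\ref{sec:setting} and put $\sigma_R=(4K/R)^\kappa$. There are $b\in\N$ and $\varepsilon_0>0$ with the following property. Let $R\ge4K$, $t_0\in[0,\sigma_R]$, $v\in V$, and $y,z\in C([0,t_0];V)$ satisfy $\|v\|\le R$, $\sup_t\|z_t\|\le\varepsilon_0R$, and
\[
 y_t=e^{tA}v+\int_0^te^{(t-s)A}F(y_s)\,ds+z_t .
\]
Then $\sup_t\|y_t\|\le2^bR$. If $t_0=\sigma_R$, then $\|y_{t_0}\|\le R/2$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:step}]
Let $C_A\ge1$ bound the operator norm of $e^{tA}$ on $V$ for $t\le1$, and let $u$ be the maximal solution for $z=0$. Since $|F(w)|\le C(1+|w|)^q$, there is $c_1\in(0,1]$, independent of $R$, such that $\|u_t\|\le2C_AR$ for $t\le c_1R^{-\kappa}$. At later times $t\le1$, hypothesis~(D) gives $\|u_t\|\le Kc_1^{-1/\kappa}R$. Hence $u$ exists on $[0,1]$ and is bounded there by $C_1R$. Moreover, $\sigma_R\le1$, and~(D) gives $\|u_{\sigma_R}\|\le R/4$.

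On the ball of radius $(C_1+1)R$ the Lipschitz constant of $F$ is at most $C_2R^\kappa$. As long as $\|y-u\|\le R$, Gronwall's inequality therefore shows
\[
 \|y_t-u_t\|\le\varepsilon_0R\exp(C_AC_2R^\kappa\sigma_R)=\varepsilon_0R\exp\big(C_AC_2(4K)^\kappa\big).
\]
Choose $\varepsilon_0$ so that the right-hand side equals $R/4$. By continuity the bound then holds on all of $[0,t_0]$. Both assertions follow, with any $b$ such that $2^b\ge C_1+1$.
\end{proof}

\subsection{Exponential moments}

\begin{proposition}\label{prop:exp}
Assume the setting in Section~\ref{sec:setting}. Then $X$ exists on $[0,T]$, and for all $p,a\in[1,\infty)$
\[
 \|X^*\|_p<\infty\qquad\text{and}\qquad
 \E\exp\Big(a\int_0^T(1+\|X_s\|)^\kappa\,ds\Big)<\infty .
\]
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:exp}]
Let $L>\|\xi\|$ and $\zeta=\inf\{t:\|X_t\|\ge L\}\wedge T$. We prove both bounds with $\zeta$ in place of $T$, uniformly in $L$. The first bound then excludes explosion, and the proposition follows as $L\to\infty$.

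\emph{Step 1: a partition of time.} Let $R_0\ge\max\{4K,\|\xi\|\}$ and $S_0=0$. Given a stopping time $S_j$ and an $\cF_{S_j}$-measurable level $R_j$, define
\begin{gather*}
 z^j=\cS\big(\one_{(S_j,\zeta]}B(X)\big),\\
 S_{j+1}=\inf\{t\ge S_j:\|z^j_t\|\ge\varepsilon_0R_j\}\wedge(S_j+\sigma_{R_j})\wedge\zeta .
\end{gather*}
Say that step $j$ \emph{fails} on the event $E_j=\{\|z^j_{S_{j+1}}\|\ge\varepsilon_0R_j\}\in\cF_{S_{j+1}}$. Put $R_{j+1}=2^bR_j$ on $E_j$, and $R_{j+1}=\max\{R_j/2,R_0\}$ otherwise. By~\eqref{eq:local},
\[
 X_t=e^{(t-S_j)A}X_{S_j}+\int_{S_j}^te^{(t-s)A}F(X_s)\,ds+z^j_t,\qquad t\in[S_j,S_{j+1}].
\]
A step that ends before $\zeta$ and does not fail has length $\sigma_{R_j}$. Induction and Lemma~\ref{lem:step} therefore show that, on $\{S_j<\zeta\}$,
\begin{equation}\label{eq:levels}
 \|X_{S_j}\|\le R_j,\qquad \sup_{t\in[S_j,S_{j+1}]}\|X_t\|\le2^bR_j .
\end{equation}
In particular,
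\begin{equation}\label{eq:clock}
 \int_{S_j}^{S_{j+1}}(1+\|X_s\|)^\kappa ds\le C_0:=(2^{b+3}K)^\kappa .
\end{equation}
Note that $b$ and $C_0$ do not depend on $R_0$.

\emph{Step 2: failures are rare.} Let $\Gamma\in\cF_{S_j}$ and $\psi=\one_\Gamma R_j^{-1}\one_{(S_j,S_{j+1}]}B(X)$. This field is predictable, and $\cS\psi=\one_\Gamma R_j^{-1}z^j$ on $[0,S_{j+1}]$. By~\eqref{eq:levels},
\[
 \Big(\int_0^T\|\psi_s\|^{1/\vartheta}ds\Big)^\vartheta
 \le C\one_\Gamma R_j^{\gamma-1}\sigma_{R_j}^\vartheta\le C\one_\Gamma R_0^{-\nu}.
\]
For large $p$, Lemma~\ref{lem:conv}(iii) and Markov's inequality give $\P(E_j\cap\Gamma)\le C_pR_0^{-\nu p}\,\P(\Gamma)$, with $C_p$ independent of $R_0$, $L$, and $j$. That is,
\begin{equation}\label{eq:failure}
 \P(E_j\mid\cF_{S_j})\le\pi_0:=C_pR_0^{-\nu p}.
\end{equation}

\emph{Step 3: counting.} Put $n_0=T/\sigma_{R_0}$. Suppose that $S_n<\zeta$ and that exactly $f$ of the first $n$ steps fail. Among the other steps, at most $n_0$ start at level $R_0$, because each of them lasts $\sigma_{R_0}$. Each remaining step lowers the nonnegative integer $\log_2(R_j/R_0)$ by one, whereas each failure raises it by $b$. So there are at most $bf$ remaining steps, and $n\le n_0+(b+1)f$.

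By~\eqref{eq:failure}, any $f$ prescribed steps all fail with probability at most $\pi_0^f$. If $\pi_0\le1$, then~\eqref{eq:clock} and a union bound yield
\[
 \P\Big(\int_0^\zeta(1+\|X_s\|)^\kappa ds>C_0n\Big)\le\P(S_n<\zeta)\le2^n\pi_0^{(n-n_0)/(b+1)} .
\]
Given $a$, choose $R_0$ so large that $2e^{aC_0}\pi_0^{1/(b+1)}<1$. Summing over $n$ bounds the exponential moment.

Finally, if none of the first $\lfloor n_0\rfloor+1$ steps fails, then all of them start at level $R_0$ and they cover $[0,\zeta]$. Hence
\[
 \P(X^*_\zeta>2^bR_0)\le(n_0+1)\pi_0\le CR_0^{\kappa-\nu p}.
\]
This holds for all large $R_0$ and $p$, so all moments of $X^*_\zeta$ are bounded uniformly in $L$.
\end{proof}

\section{Strong error estimates}\label{sec:strong}

The next result takes the place of the energy estimate that is available for monotone equations. It requires no exponential moments of the perturbed process.

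\begin{proposition}\label{prop:stability}
Assume the setting in Section~\ref{sec:setting} and let $p$ be sufficiently large. There is $C<\infty$ with the following property. Let $Z$ be a continuous adapted $V$-valued process, let $S\le T$ be a stopping time with $(X-Z)^*_S\le1$, and define the defect
\[
 D_t=Z_t-e^{tA}\xi-\cD\big(\one_{(0,S]}F(Z)\big)_t-\cS\big(\one_{(0,S]}B(Z)\big)_t .
\]
Then $\|(X-Z)^*_S\|_p\le C\|D^*_S\|_{2p}$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:stability}]
Put $U=X-Z$ and $\ell_s=(1+\|X_s\|)^\kappa$. Since $\gamma-1<\vartheta\kappa$, condition~\eqref{eq:lip} gives, for $s\le S$,
\begin{equation}\label{eq:rates}
 \|F(X_s)-F(Z_s)\|\le C\ell_s\|U_s\|,\qquad
 \|B(X_s)-B(Z_s)\|\le C\ell_s^{\vartheta}\|U_s\| .
\end{equation}
For $\eta>0$ let
\[
 T_j=\inf\Big\{t:\int_0^t\ell_s\,ds\ge j\eta\Big\}\wedge S,\qquad a_j=\|U^*_{T_j}\|_{2p}\le1 .
\]
By~\eqref{eq:local}, on $[0,T_j]$ we have
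\[
 U=-D+\sum_{i=1}^{j}\Big[\cD\big(\one_{(T_{i-1},T_i]}(F(X)-F(Z))\big)
 +\cS\big(\one_{(T_{i-1},T_i]}(B(X)-B(Z))\big)\Big].
\]
The integral of $\ell$ over $(T_{i-1},T_i]$ is at most $\eta$. Lemma~\ref{lem:conv}(iii) and~\eqref{eq:rates} therefore show that
\[
 a_j\le\|D^*_S\|_{2p}+C(\eta+\eta^\vartheta)\sum_{i=1}^ja_i .
\]
Fix $\eta$ with $C(\eta+\eta^\vartheta)\le\frac12$. Then $a_j\le2\|D_S^*\|_{2p}+\sum_{i=1}^{j-1}a_i$, and induction gives $a_j\le2^j\|D^*_S\|_{2p}$ for $j\ge1$. On the other hand, Proposition~\ref{prop:exp} with a sufficiently large $a$ yields
\[
 \P(T_j<S)\le\P\Big(\int_0^T\ell_s\,ds\ge j\eta\Big)\le C4^{-2pj}.
\]
We have $U^*_S\le U^*_{T_1}+\sum_{j\ge1}\one_{\{T_j<S\}}U^*_{T_{j+1}}$. By H\"older's inequality,
\[
 \|U_S^*\|_p\le a_1+\sum_{j\ge1}\P(T_j<S)^{1/(2p)}a_{j+1}\le C\|D^*_S\|_{2p}.\qedhere
\]
\end{proof}

\section{Main result}\label{sec:main}

\subsection{Setting}\label{sec:mainsetting}

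Assume the setting in Section~\ref{sec:setting} and fix $\chi,K'\in(0,\infty)$. A discretization at resolution $\delta\in(0,K']$ consists of the following objects.
\begin{enumerate}[(a)]
\item A time step $\tau\le\delta^2$ and a Borel map $y\mapsto[y]$ on $\T^d$ with $|[y]-y|\le K'\delta$. For a time $s$ we write $\fl s$ for the largest multiple of $\tau$ not exceeding $s$.
\item A kernel $\cK$, admissible with constant $K'$, such that for $s<t$
\begin{equation}\label{eq:consistent}
 \|\cK(t,x;s,\cdot)-G_{t-s}(x-\cdot)\|_{L^r}\le K'\omega_\delta(t-s).
\end{equation}
\item A function $O\in C([0,T];V)$ with $\sup_t\|O_t-e^{tA}\xi\|\le K'\delta^{2\beta}$.
\end{enumerate}
The associated approximation is the continuous adapted process $Y$ defined recursively by
\begin{equation}\label{eq:abstractscheme}
\begin{gathered}
 Y=O+\cD_\cK\varphi+\cS_\cK\psi,\qquad
 J_s=\one_{\{\sup_y|Y_{\fl s}([y])|\le\delta^{-\chi}\}},\\
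 \varphi_s(y)=J_sF\big(Y_{\fl s}([y])\big),\qquad
 \psi_s(y)=J_sB\big(Y_{\fl s}([y])\big).
\end{gathered}
\end{equation}

\subsection{Main result}

\begin{theorem}\label{thm:main}
Assume the setting in Section~\ref{sec:mainsetting}, and let $p\in[1,\infty)$ and $\theta\in(0,\beta)$. There is $C<\infty$ such that every discretization at resolution $\delta$ satisfies
\[
 \sup_{t\in[0,T]}\sup_{x\in\T^d}\|X_t(x)-Y_t(x)\|_p\le C\delta^{2\beta}
 \qquad\text{and}\qquad
 \|(X-Y)^*\|_p\le C\delta^{2\theta}.
\]
In particular, $\|Y^*\|_p$ is bounded uniformly in the discretization.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each estimate below is proved for all large $p$, and hence holds for all $p$. Let $Z_t=e^{tA}\xi+(\cD\varphi)_t+(\cS\psi)_t$ be the semilinear integrated version of $Y$, and let
\[
 S=\inf\big\{t:\max\{\|X_t-Y_t\|,\|X_t-Z_t\|\}\ge1\big\}\wedge T .
\]
Since $Z_0=X_0$, we have $(X-Z)^*_S\le1$. Put $\hat\varphi=\one_{(0,S]}\varphi$ and $\hat\psi=\one_{(0,S]}\psi$. Define $\hat Y$ and $\hat Z$ like $Y$ and $Z$, with these integrands in place of $\varphi$ and $\psi$. By~\eqref{eq:local}, $\hat Y=Y$ and $\hat Z=Z$ on $[0,S]$. For $0<s\le S$ we have
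\begin{equation}\label{eq:before}
 \max\{\|Y_{\fl s}\|,\|Z_s\|\}\le X^*+1 .
\end{equation}
Proposition~\ref{prop:exp} thus gives $[\hat\varphi]_p+[\hat\psi]_p\le C$.

\emph{Step 1: the scheme and its integrated version.} Let $Q_t=\hat Y_t-\hat Z_t-(O_t-e^{tA}\xi)$. By~\eqref{eq:consistent}, \eqref{eq:omega}, and~\eqref{eq:bdg1}, we have $[Q]_p\le C\delta^{2\beta}$. Together with Lemma~\ref{lem:conv}(i), this bounds the $L^p$-norm of an increment of $Q$ at parabolic distance $\delta'$ by
\[
 C\min\{\delta,\delta'\}^{2\beta}\le C\delta^{2\theta}(\delta')^{2(\beta-\theta)}.
\]
Kolmogorov's continuity theorem and~(c) now give
\begin{equation}\label{eq:YZ}
 [\hat Y-\hat Z]_p\le C\delta^{2\beta},\qquad\|(\hat Y-\hat Z)^*\|_p\le C\delta^{2\theta}.
\end{equation}

\emph{Step 2: the integrated version and the solution.} The function $e^{tA}\xi(x)$ is Lipschitz continuous for the parabolic distance. Hence Lemma~\ref{lem:conv}(i), (a), and~\eqref{eq:YZ} imply
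\[
 \|\hat Y_{\fl s}([y])-\hat Z_s(y)\|_p\le C\delta^{2\beta}.
\]
For $0<s\le S$, inequality~\eqref{eq:before} gives $1-J_s\le(X^*+1)^{1/\chi}\delta$. Using~\eqref{eq:lip}, we obtain for these $s$
\begin{multline*}
 |\varphi_s(y)-F(Z_s(y))|+|\psi_s(y)-B(Z_s(y))|\\
 \le C(1+X^*)^{q+1/\chi}\big(\delta+|\hat Y_{\fl s}([y])-\hat Z_s(y)|\big).
\end{multline*}
By H\"older's inequality and Proposition~\ref{prop:exp},
\[
 [\one_{(0,S]}(\varphi-F(Z))]_p+[\one_{(0,S]}(\psi-B(Z))]_p\le C\delta^{2\beta}.
\]
On $[0,S]$ the defect of $Z$ equals $\cD(\one_{(0,S]}(\varphi-F(Z)))+\cS(\one_{(0,S]}(\psi-B(Z)))$. Lemma~\ref{lem:conv}(ii) and Proposition~\ref{prop:stability} therefore yield
\begin{equation}\label{eq:XZ}
 \|(X-Z)^*_S\|_p\le C\delta^{2\beta}.
\end{equation}

\emph{Step 3: removing the stopping time.} On $\{S<T\}$ we have $(X-Z)^*_S+(\hat Y-\hat Z)^*\ge1$. Since~\eqref{eq:YZ} and~\eqref{eq:XZ} hold for all $p$, Markov's inequality gives $\P(S<T)\le C_L\delta^L$ for every $L>0$. The truncation ensures $|\varphi|+|\psi|\le C\delta^{-\chi q}$, so $\|Y^*\|_{2p}\le C\delta^{-\chi q}$ by Lemma~\ref{lem:conv}(ii). Taking $L$ large, we conclude that
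\[
 \|\one_{\{S<T\}}(X-Y)^*\|_p\le\P(S<T)^{1/(2p)}\big(\|X^*\|_{2p}+\|Y^*\|_{2p}\big)\le C\delta .
\]
On $\{S=T\}$ we have $|X_t(x)-Y_t(x)|\le(X-Z)^*_S+|\hat Y_t(x)-\hat Z_t(x)|$. Both assertions now follow from~\eqref{eq:YZ} and~\eqref{eq:XZ}.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Setting}\label{sec:exsetting}

Assume the setting in Section~\ref{sec:setting}, with~(D) replaced by two algebraic conditions. The first is dissipativity:
\begin{equation}\label{eq:diss}
 \langle F(u),u\rangle\le K-K^{-1}|u|^{q+1}\qquad\text{for all }u\in\R^m .
\end{equation}
The second is that, for some $\rho\ge2$ with $\rho>d\kappa/2$,
\begin{equation}\label{eq:elliptic}
 \big\langle\ma z,\,z+(\rho-2)\langle z,e\rangle e\big\rangle>0\qquad\text{whenever }|z|=|e|=1 .
\end{equation}
This is the usual condition for energy estimates in $L^\rho$; cf.\ Cialdea \& Maz'ya~\cite{CM} and Doering et al.~\cite{DGL}. It is satisfied in each of the following cases.
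\begin{enumerate}[(i)]
\item The matrix $\ma$ is a multiple of the identity, and $d$ and $q$ are arbitrary. Then every $\rho\ge2$ satisfies~\eqref{eq:elliptic}.
\item The matrix $\ma$ is arbitrary and $q\le1+4/d$. Indeed, \eqref{eq:elliptic} holds for $\rho=2$, and hence for $\rho$ slightly larger than $2$. This covers the cubic and the cubic-quintic complex Ginzburg-Landau equation for $d=1$, and the cubic one for $d=2$, with arbitrary dispersion parameters.
\item One has $d=q=3$, and $\ma$ is multiplication by $1+i\alpha$ with $|\alpha|<2\sqrt2$. For this matrix, \eqref{eq:elliptic} reads $(\rho-2)|\alpha|<2\sqrt{\rho-1}$, which holds for $\rho$ slightly larger than $3$.
\end{enumerate}

Besides white noise, the setting includes every noise whose spatial covariance is bounded by $C|x-y|^{-a}$ with $0<a<\min\{2,d\}$. By the Hardy-Littlewood-Sobolev inequality one can then take $r=2d/(2d-a)$, so that $\beta=\frac12-\frac a4$. For a bounded covariance, $\beta$ may be taken arbitrarily close to $\frac12$.

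The noise need not be stationary, so equations on $(0,\frac12)$ are included by reflection. For Neumann conditions, extend $\xi$ and $W$ evenly. For Dirichlet conditions and odd $F$, extend $\xi$ oddly, drive the even part of $B$ by the odd extension of $W$, and drive the odd part of $B$ by the even extension.

For $M,N\in\N$ let $\tau=T/M$, $h=1/(2N+1)$, and $\delta=\sqrt\tau+h$. Let $[y]$ be a point of the grid $h\Z^d/\Z^d$ nearest to $y$. Let $\Pi_N$ be the Fourier projection onto the frequencies $\{-N,\dots,N\}^d$, and let $I_N$ be interpolation on the grid by trigonometric polynomials with these frequencies. Fix $\chi>0$ and let $Y^{M,N}$ be given by~\eqref{eq:scheme}.

\subsection{Auxiliary lemmas}

\begin{lemma}\label{lem:down}
Assume the setting in Section~\ref{sec:exsetting}. Then~\textup{(D)} holds, after enlarging $K$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:down}]
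Let $t$ and $u$ be as in~(D). Since $F$ is locally Lipschitz continuous, $u$ is a classical solution at positive times. Regard $u$ as a periodic function on $\R^d$, and put $w_s(y)=t^{1/\kappa}u_{ts}(\sqrt t\,y)$ for $s\in[0,1]$. Then
\[
 \partial_sw=\ma\Delta w+\tilde F(w),\qquad \tilde F(w)=t^{q/\kappa}F(t^{-1/\kappa}w).
\]
As $t\le1$, the function $\tilde F$ satisfies~\eqref{eq:diss} and $|\tilde F(w)|\le C(1+|w|^q)$. We must bound $\|w_1\|$ independently of $t$ and $u$.

For $y_0\in\R^d$ let $\phi(y)=\exp(-\sqrt{1+|y-y_0|^2})$ and $E(s)=\int\phi|w_s|^\rho dy$. Integration by parts, \eqref{eq:elliptic}, and $|\nabla\phi|\le\phi$ give
\[
 \frac{E'}{\rho}\le\int\phi\Big(-c|w|^{\rho-2}|\nabla w|^2+C|w|^{\rho-1}|\nabla w|
 +K|w|^{\rho-2}-K^{-1}|w|^{\rho+\kappa}\Big)dy .
\]
The inequalities of Young and Jensen yield $E'\le C-cE^{1+\kappa/\rho}$. Thus $E\le C$ on $[\frac12,1]$, whatever the value of $E(0)$. Since $y_0$ is arbitrary, $w_s$ is bounded in $L^\rho$ on every unit cube. H\"older's inequality on these cubes and the rapid decay of the heat kernel imply
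\begin{equation}\label{eq:smoothing}
 \|e^{\sigma A}w_s\|\le C\sigma^{-d/(2\rho)}\qquad\text{for }s\in[\tfrac12,1],\ \sigma\in(0,1].
\end{equation}

Let $s_*$ maximize $(s-\frac12)^{1/\kappa}\|w_s\|$ over $[\frac12,1]$. Denote the maximum by $m_*$ and put $R=\|w_{s_*}\|$. Since $\|w_1\|\le2^{1/\kappa}m_*$, we may assume $m_*\ge1$. Then $R\ge m_*\ge1$ and $s_*-\frac12\ge R^{-\kappa}$. Let $\sigma=\eta R^{-\kappa}$ with $\eta\in(0,\frac12]$. By maximality, $\|w_s\|\le2^{1/\kappa}R$ on $[s_*-\sigma,s_*]$. Duhamel's formula on this interval and~\eqref{eq:smoothing} give
\[
 R\le C\eta^{-d/(2\rho)}R^{d\kappa/(2\rho)}+C\eta R .
\]
Choose $\eta$ with $C\eta\le\frac12$. Since $d\kappa<2\rho$, it follows that $m_*\le R\le C$.
\end{proof}

\begin{lemma}\label{lem:kernel}
Assume the setting in Section~\ref{sec:exsetting}. Then
\[
 \cK(t,x;s,y)=\one_{\{s<t\}}(\Pi_NG_{t-\fl s})(x-[y]),\qquad O_t=e^{tA}I_N\xi
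\]
define a discretization at resolution $\delta$, with $K'$ independent of $M$ and $N$. The associated approximation~\eqref{eq:abstractscheme} is $Y^{M,N}$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:kernel}]
For a function $v$ on the grid we have $e^{tA}I_Nv(x)=\int(\Pi_NG_t)(x-[y])v([y])\,dy$. Moreover, $I_N$ fixes the range of $\Pi_N$. Iterating~\eqref{eq:scheme} thus gives~\eqref{eq:abstractscheme}.

We use the following classical facts, applied in one variable at a time (see~\cite{Zygmund}). By the theorems of M.~Riesz and Jackson,
\begin{equation}\label{eq:riesz}
 \|\Pi_Ng\|_{L^r}\le C\|g\|_{L^r},\qquad \|g-\Pi_Ng\|_{L^r}\le Ch\|\nabla g\|_{L^r}.
\end{equation}
Jackson's theorem and the logarithmic bound on the Lebesgue constants give $\|I_N\xi-\xi\|\le Ch(1+\log N)^d$. This proves~(c), because $2\beta<1$. If $g=\Pi_Ng$, then Bernstein's inequality states that $\|\partial_ig\|_{L^r}\le2\pi N\|g\|_{L^r}$. Expanding such a $g$ in its Taylor series and using $2\pi Nh\le\pi$, we find
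\begin{equation}\label{eq:sampling}
\begin{split}
 \|g(x-[\cdot])-g(x-\cdot)\|_{L^r}
 &\le\sum_{\mathbf n\in\N_0^d\setminus\{0\}}\frac{h^{n_1+\dots+n_d}}{\mathbf n!}\|\partial^{\mathbf n}g\|_{L^r}\\
 &\le C\min\{\|g\|_{L^r},h\|\nabla g\|_{L^r}\}.
\end{split}
\end{equation}
By~\eqref{eq:riesz} and~\eqref{eq:sampling}, the linear map $g\mapsto(\Pi_Ng)(x-[\cdot])$ is bounded on $L^r$, uniformly in $N$ and $x$. Since $t-\fl s\ge t-s$, admissibility of $\cK$ follows from that of the heat kernel. The same two inequalities and~\eqref{eq:heat} give
\[
 \|\cK(t,x;s,\cdot)-G_{t-\fl s}(x-\cdot)\|_{L^r}\le C\omega_h(t-s).
\]
Finally, $\|G_{t-\fl s}-G_{t-s}\|_{L^r}\le C\omega_{\sqrt\tau}(t-s)$ by~\eqref{eq:heat}. This proves~\eqref{eq:consistent}.
\end{proof}

\subsection{Strong convergence rates for the fully discrete scheme}

\begin{corollary}\label{cor:scheme}
Assume the setting in Section~\ref{sec:exsetting}. Then~\eqref{eq:spde} has a unique mild solution $X$ on $[0,T]$. For all $p\in[1,\infty)$ and $\theta\in(0,\beta)$ there is $C<\infty$ such that, for all $M,N\in\N$,
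\[
 [X-Y^{M,N}]_p\le C(M^{-\beta}+N^{-2\beta}),\qquad
 \|(X-Y^{M,N})^*\|_p\le C(M^{-\theta}+N^{-2\theta}).
\]
\end{corollary}

\begin{proof}[Proof of Corollary~\ref{cor:scheme}]
By Lemmas~\ref{lem:down} and~\ref{lem:kernel}, we may apply Proposition~\ref{prop:exp} and Theorem~\ref{thm:main}.
\end{proof}

For white noise, $\beta=\frac14$ and~\eqref{eq:subcritical} reads $\gamma<(q+3)/4$. The case $q=3$ gives~\eqref{eq:introupper}.

\section{Lower bounds}\label{sec:lower}

\subsection{Setting}\label{sec:lowersetting}

Let $d=1$ and let $W$ be space-time white noise. Put $\cH=L^2([0,T]\times\T;\R^k)$ and write $W(g)=\iint g\,dW$ for $g\in\cH$. An \emph{$n$-point approximation} is a $C([0,T];V)$-valued random variable that is a measurable function of $W(g_1),\dots,W(g_n)$, for some deterministic $g_1,\dots,g_n\in\cH$. For instance, $Y^{M,N}$ agrees at the grid times with a $kM(2N+1)$-point approximation, namely its piecewise linear interpolation in time. By Corollary~\ref{cor:scheme} and Lemma~\ref{lem:conv}(i) applied to $X$, this interpolation also satisfies the bound~\eqref{eq:introupper}. The choice $M=N^2$ thus achieves the error $O(n^{-1/6})$.

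\subsection{Optimality of the rate}

\begin{proposition}\label{prop:lower}
Assume the settings in Sections~\ref{sec:setting} and~\ref{sec:lowersetting}, and suppose that $B(\xi)\not\equiv0$. There is $c>0$ such that~\eqref{eq:introlower} holds for every $n\in\N$ and every $n$-point approximation $\tilde Y$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop:lower}]
Let $M\in\N$, $\tau=T/M$, $t_l=l\tau$, and $\mathbb H=L^2(\T;\R^m)^M$. For a predictable field $\psi$ put
\[
 \cT\psi=\Big(\int_{t_l}^{t_{l+1}}e^{(t_{l+1}-s)A}\psi_s\,dW_s\Big)_{0\le l<M}\in\mathbb H .
\]
We have $e^{-Cu}|z|\le|e^{-u\ma}z|\le e^{-cu}|z|$ for $u\ge0$. Hence $e^{tA}$ is a contraction on $L^2$. The identities of It\^o and Plancherel also give
\begin{equation}\label{eq:iso}
 \E\|\cT\psi\|_{\mathbb H}^2\asymp\sum_{l<M}\int_{t_l}^{t_{l+1}}(t_{l+1}-s)^{-1/2}\,\E\|\psi_s\|_{L^2}^2\,ds .
\end{equation}

The map $s\mapsto B(X_s)$ is continuous into $L^2(\Omega\times\T)$ and is adapted to the filtration of $W$. For every $\eta>0$ there is therefore a finite sum $\psi=\sum_i\zeta_iv_i$ of the following kind with
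\[
 \sup_{0<s\le T}\E\|B(X_s)-\psi_s\|_{L^2}^2\le\eta^2 .
\]
Each $v_i$ is a bounded deterministic field that vanishes up to some time $s_i$. Each $\zeta_i$ is a bounded $\cF_{s_i}$-measurable function of finitely many Wiener integrals. Let $n_0$ be the total number of these integrals. Neither $\psi$ nor $n_0$ depends on $M$ or $n$. Since $B(\xi)\not\equiv0$, there are constants $c_0,C_0>0$, independent of $\eta$, such that~\eqref{eq:iso} gives for all small $\eta$
\[
 \E\|\cT\psi\|_{\mathbb H}^2\ge c_0^2\tau^{-1/2},\qquad
 \E\|\cT(B(X)-\psi)\|_{\mathbb H}^2\le C_0^2\eta^2\tau^{-1/2}.
\]
Fix such an $\eta$ with $C_0\eta\le c_0/4$.

Let $\mathcal G$ be generated by these $n_0$ Wiener integrals together with the $n$ used by $\tilde Y$. Let $P$ be the orthogonal projection of $\cH$ onto the span of their integrands. Define a $\mathcal G$-measurable operator $\mathcal L\colon\cH\to\mathbb H$ by
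\[
 (\mathcal Lg)_l=\int_{t_l}^{t_{l+1}}e^{(t_{l+1}-s)A}\psi_sg_s\,ds .
\]
Its operator norm is at most $\sqrt\tau\sup|\psi|$, and its Hilbert-Schmidt norm satisfies $\E\|\mathcal L\|_{\rm HS}^2=\E\|\cT\psi\|_{\mathbb H}^2$. Given $\mathcal G$, the variable $\cT\psi=\sum_i\zeta_i\cT v_i$ is Gaussian with covariance $\mathcal L(1-P)\mathcal L^*$. Every $\mathcal G$-measurable $\mathbb H$-valued variable $\Xi$ therefore satisfies
\[
 \E\|\cT\psi-\Xi\|_{\mathbb H}^2\ge\E\|\mathcal L\|_{\rm HS}^2-\E\|\mathcal LP\|_{\rm HS}^2
 \ge c_0^2\tau^{-1/2}-C(n+n_0)\tau .
\]
Take $M=\lceil C_1n^{2/3}\rceil$. If $C_1$ is large, the right-hand side is at least $\frac14c_0^2\tau^{-1/2}$.

Now choose $\Xi_l=\tilde Y_{t_{l+1}}-e^{\tau A}\tilde Y_{t_l}$, and let $\epsilon$ denote the left-hand side of~\eqref{eq:introlower}. In $L^2(\Omega;\mathbb H)$, the vector $(X_{t_{l+1}}-e^{\tau A}X_{t_l})_l$ lies within $2\sqrt M\epsilon$ of $\Xi$. By the mild equation and Proposition~\ref{prop:exp}, it lies within $C\sqrt\tau$ of $\cT B(X)$. The triangle inequality gives
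\[
 2\sqrt M\,\epsilon\ge\tfrac14c_0\tau^{-1/4}-C\sqrt\tau .
\]
After enlarging $C_1$, we obtain $\epsilon\ge c\tau^{1/4}\ge cn^{-1/6}$.
\end{proof}

\subsection{Optimality of the growth condition}

Let $q>1$, $\kappa=q-1$, $\varepsilon>0$, and $m=k=1$. Consider
\begin{equation}\label{eq:critical}
 dX_t=\big[\partial_x^2X_t-|X_t|^{\kappa}X_t\big]dt+\varepsilon|X_t|^{1+\kappa/4}\,dW_t,\qquad X_0=1 .
\end{equation}
This equation satisfies all assumptions of Section~\ref{sec:exsetting}, except that equality holds in~\eqref{eq:subcritical}. Let $X$ be its maximal solution. Suprema in time are taken over its interval of existence.

\begin{proposition}\label{prop:critical}
Assume the setting in Section~\ref{sec:lowersetting} and let $X$ solve~\eqref{eq:critical}. There is $p_0<\infty$ such that $\|X^*_{t_0}\|_{p_0}=\infty$ for every $t_0\in(0,T]$. Moreover, $\|(X-\tilde Y)^*\|_{2p_0}=\infty$ for every $n\in\N$ and every $n$-point approximation $\tilde Y$.
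\end{proposition}

The proof uses two known facts. The first is the comparison theorem: two solutions of a scalar stochastic heat equation with the same globally Lipschitz coefficients and the same noise remain ordered if their initial values are ordered (Shiga~\cite{Shiga}; see~\cite{KKMS} for the circle). The second is that, on a circle of length $\ell\ge1$ and for $\sigma\le1$,
\begin{equation}\label{eq:factorization}
 \E\sup_{s\le\sigma}\|(\cS\psi)_s\|^8\le C\int_0^\sigma\!\!\int\E|\psi_s(y)|^8\,dy\,ds .
\end{equation}
This is the factorization estimate of Da Prato \& Zabczyk~\cite{DPZ}, with exponent $1/5$. Its constant is independent of $\ell$, since it depends only on the bounds $\|G_s\|_{L^1}=1$ and $\|G_s\|\le Cs^{-1/2}$ for $s\le1$.

\begin{proof}[Proof of Proposition~\ref{prop:critical}]
Let $\Lambda=16^{1/\kappa}$. Fix a Lipschitz function $\varrho$ with $\one_{[-1/8,1/8]}\le\varrho\le\one_{[-1/4,1/4]}$, and put $\varrho_R(x)=R\varrho(R^{\kappa/2}x)$ for $R\ge1$ and $|x|\le\frac12$. The equation \emph{truncated at $L$} is obtained from~\eqref{eq:critical} by composing both coefficients with the projection onto $[-L,L]$. Its coefficients are globally Lipschitz and vanish at zero. By comparison, it preserves nonnegativity.

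\emph{Step 1: raising a peak.} We claim that there is $\sigma_0\in(0,1]$ such that for every $\sigma\in(0,\sigma_0]$ there is $\pi(\sigma)>0$ with the following property. If $R\ge1$ and $L\ge(\Lambda+3)R$, then the solution $U$ of the equation truncated at $L$, started from $\varrho_R$, satisfies
\begin{equation}\label{eq:peak}
 \P\big(U_{\sigma R^{-\kappa}}\ge\varrho_{\Lambda R}\big)\ge\pi(\sigma).
\end{equation}

Put $w_s(y)=R^{-1}U_{R^{-\kappa}s}(R^{-\kappa/2}y)$. Rescaling the white noise multiplies the noise term by $R^{-1-\kappa}R^{1+\kappa/4}R^{3\kappa/4}=1$. Hence $w$ solves the equation truncated at $L/R$ on the circle of length $R^{\kappa/2}$, with $w_0=\varrho$. Denote its coefficients by $F$ and $B$. The event in~\eqref{eq:peak} is $\{w_\sigma\ge\Lambda\varrho(4\,\cdot)\}$.

Let $g\colon\R\to[0,1]$ be Lipschitz continuous, with $g=0$ on $(-\infty,\frac14]$ and $g=1$ on $[\frac12,\infty)$. Let $\bar w$ solve the same equation as $w$, with the additional drift
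\[
 H(y,\bar w)=\sigma^{-1}\Lambda\,\varrho(2y)\,g(\bar w).
\]
With the convention $0/0=0$, we have $|H(y,u)/B(u)|\le C\sigma^{-1}\varrho(2y)$. By Girsanov's theorem, the law of $\bar w$ on $[0,\sigma]$ has a density with respect to that of $w$ whose second moment is at most $e^{C/\sigma}$. In particular, $\bar w\ge0$. By the Cauchy-Schwarz inequality, \eqref{eq:peak} holds with $\pi(\sigma)=\frac14e^{-C/\sigma}$ once we show that
\begin{equation}\label{eq:steered}
 \P\big(\bar w_\sigma\ge\Lambda\text{ on }[-\tfrac1{16},\tfrac1{16}]\big)\ge\tfrac12 .
\end{equation}

Let $S=\inf\{s:\|\bar w_s\|\ge\Lambda+3\}\wedge\sigma$ and $z=\cD(\one_{(0,S]}F(\bar w))+\cS(\one_{(0,S]}B(\bar w))$. Since $F(\bar w)\le0$, integrating the equation in space gives $\E\int\bar w_s\,dy\le1+\Lambda$ for $s\le\sigma$. On $[0,\Lambda+3]$ we have $|F(u)|\le C$ and $|B(u)|^8\le Cu$. Thus~\eqref{eq:factorization} yields $\E(z^*_\sigma)^8\le C\sigma$, uniformly in $R$ and $L$. For small $\sigma$, the event $\{z^*_\sigma\le\frac18\}$ therefore has probability at least $\frac12$. We work on this event. For $s\le S$,
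\[
 \bar w_s=e^{sA}\varrho+\cD\big(H(\cdot,\bar w)\big)_s+z_s\le1+\Lambda+\tfrac18 ,
\]
so $S=\sigma$. On $[-\frac18,\frac18]$ the same formula gives $\bar w_s\ge1-C\sqrt\sigma-\frac18\ge\frac34$. Consequently $g(\bar w)=1$ on the support of $\varrho(2\,\cdot)$. On $[-\frac1{16},\frac1{16}]$ we then obtain
\[
 \bar w_\sigma\ge\tfrac34+\Lambda(1-C\sqrt\sigma)\ge\Lambda ,
\]
provided that $\sigma_0$ is small. This proves~\eqref{eq:steered} and hence~\eqref{eq:peak}.

\emph{Step 2: polynomial tails.} Given $t_0$, choose $s_i\in(0,\sigma_0]$, $i\ge0$, with $\sum_is_i16^{-i}\le t_0$ and $s_i=\sigma_0$ for all but finitely many $i$. Fix $j\in\N$ and truncate at $L=(\Lambda+3)\Lambda^j$. For $i=0,\dots,j-1$, apply~\eqref{eq:peak} with $R=\Lambda^i$ on consecutive time intervals of lengths $s_i16^{-i}$. The resulting $j$ events are independent. We have $X_0\ge\varrho_1$. If all these events occur, comparison therefore shows that the truncated solution reaches the height $\Lambda^j$ by time $t_0$. It agrees with $X$ until it reaches the height $L$. Hence
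\[
 \P(X^*_{t_0}\ge\Lambda^j)\ge\prod_{i<j}\pi(s_i)\ge c(t_0)\,\pi(\sigma_0)^j .
\]
The first assertion follows for any $p_0\ge1$ with $\Lambda^{p_0}\pi(\sigma_0)>1$. This choice does not depend on $t_0$.

\emph{Step 3: arbitrary approximations.} Let $\tilde Y$ be a function of $\mathbf W=(W(g_i))_{i\le n}$, where we may take the $g_i$ orthonormal. Suppose that $\|(X-\tilde Y)^*\|_{2p_0}<\infty$. There is a bounded Borel set $\Gamma\subset\R^n$ of positive measure such that $\tilde Y^*$ is bounded on $E=\{\mathbf W\in\Gamma\}$. Then $\E[\one_E(X^*)^{2p_0}]<\infty$.

Choose $t_0$ so small that the covariance matrix $\Sigma$ of $\mathbf Z=(W(\one_{[0,t_0]}g_i))_{i\le n}$ satisfies $\Sigma\le\frac18\mathrm{Id}$. Given $\cF_{t_0}$, the vector $\mathbf W$ is Gaussian with mean $\mathbf Z$ and covariance $\mathrm{Id}-\Sigma$. Therefore $Q:=\P(E\mid\cF_{t_0})\ge c\exp(-2|\mathbf Z|^2)$, and $\E[Q^{-1}]<\infty$. The Cauchy-Schwarz inequality gives
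\[
 \big(\E(X^*_{t_0})^{p_0}\big)^2\le\E\big[Q\,(X_{t_0}^*)^{2p_0}\big]\,\E[Q^{-1}]
 =\E\big[\one_E(X_{t_0}^*)^{2p_0}\big]\,\E[Q^{-1}]<\infty .
\]
This contradicts Step~2.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACQ} {\sc Anton, R., Cohen, D., and Quer-Sardanyons, L.} A fully discrete approximation of the one-dimensional stochastic heat equation. arXiv:1711.08340.

\bibitem{AGK} {\sc Anzeletti, L., Gerencs\'er, M., and Kremp, H.} Overcoming the spatial order barrier for nonlinear SPDEs with additive space-time white noise. arXiv:2608.28727.

\bibitem{BGJK} {\sc Becker, S., Gess, B., Jentzen, A., and Kloeden, P.~E.} Strong convergence rates for explicit space-time discrete numerical approximations of stochastic Allen-Cahn equations. arXiv:1711.02423.

\bibitem{BJ} {\sc Becker, S., and Jentzen, A.} Strong convergence rates for nonlinearity-truncated Euler-type approximations of stochastic Ginzburg-Landau equations. {\em Stochastic Process. Appl. 129} (2019).

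\bibitem{BCH} {\sc Br\'ehier, C.-E., Cui, J., and Hong, J.} Strong convergence rates of semidiscrete splitting approximations for the stochastic Allen-Cahn equation. {\em IMA J. Numer. Anal. 39} (2019).

\bibitem{CLL} {\sc Cass, T., Litterer, C., and Lyons, T.} Integrability and tail estimates for Gaussian rough differential equations. {\em Ann. Probab. 41} (2013).

\bibitem{Cerrai} {\sc Cerrai, S.} Stochastic reaction-diffusion systems with multiplicative noise and non-Lipschitz reaction term. {\em Probab. Theory Related Fields 125} (2003).

\bibitem{CM} {\sc Cialdea, A., and Maz'ya, V.} Criteria for the $L^p$-dissipativity of systems of second order differential equations. {\em Ric. Mat. 55} (2006).

\bibitem{CH} {\sc Cui, J., and Hong, J.} Absolute continuity and numerical approximation of stochastic Cahn-Hilliard equation with unbounded noise diffusion. {\em J. Differential Equations 269} (2020).

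\bibitem{CS} {\sc Cui, J., and Sun, L.} Strong approximation of stochastic Burgers equations with space-time white noise. arXiv:2611.16930.

\bibitem{DPZ} {\sc Da Prato, G., and Zabczyk, J.} {\em Stochastic equations in infinite dimensions}. Cambridge University Press, 1992.

\bibitem{DG} {\sc Davie, A.~M., and Gaines, J.~G.} Convergence of numerical schemes for the solution of parabolic stochastic partial differential equations. {\em Math. Comp. 70} (2001).

\bibitem{DGK} {\sc Djurdjevac, A., Gerencs\'er, M., and Kremp, H.} Higher order approximation of nonlinear SPDEs with additive space-time white noise. arXiv preprint (2024).

\bibitem{DGL} {\sc Doering, C.~R., Gibbon, J.~D., and Levermore, C.~D.} Weak and strong solutions of the complex Ginzburg-Landau equation. {\em Phys. D 71} (1994).

\bibitem{Gy} {\sc Gy\"ongy, I.} Lattice approximations for stochastic quasi-linear parabolic partial differential equations driven by space-time white noise II. {\em Potential Anal. 11} (1999).

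\bibitem{HJ} {\sc Hutzenthaler, M., and Jentzen, A.} On a perturbation theory and on strong convergence rates for stochastic ordinary and partial differential equations with non-globally monotone coefficients. {\em Ann. Probab. 48} (2020).

\bibitem{HJK} {\sc Hutzenthaler, M., Jentzen, A., and Kloeden, P.~E.} Strong and weak divergence in finite time of Euler's method for stochastic differential equations with non-globally Lipschitz continuous coefficients. {\em Proc. R. Soc. A 467} (2011).

\bibitem{HJLP} {\sc Hutzenthaler, M., Jentzen, A., Lindner, F., and Pu\v{s}nik, P.} Strong convergence rates on the whole probability space for space-time discrete numerical approximation schemes for stochastic Burgers equations. arXiv:1911.01870.

\bibitem{HL} {\sc Hutzenthaler, M., and Link, R.} Strong convergence rates for full-discrete approximations of stochastic Burgers equations with multiplicative noise. arXiv:2210.17536.

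\bibitem{JLP} {\sc Jans, M., Lord, G.~J., and Ptashnyk, M.} Strong convergence of a splitting method for the stochastic complex Ginzburg-Landau equation. arXiv preprint (2024).

\bibitem{JMY} {\sc Jentzen, A., M\"uller-Gronbach, T., and Yaroslavtseva, L.} On stochastic differential equations with arbitrary slow convergence rates for strong approximation. {\em Commun. Math. Sci. 14} (2016).

\bibitem{KKMS} {\sc Khoshnevisan, D., Kim, K., Mueller, C., and Shiu, S.-Y.} Phase analysis for a family of stochastic reaction-diffusion equations. {\em Electron. J. Probab. 28} (2023).

\bibitem{KT} {\sc Kunick, F., and Tsatsoulis, P.} Gradient-type estimates for the dynamic $\varphi^4_2$-model. arXiv preprint (2022).

\bibitem{LQ1} {\sc Liu, Z., and Qiao, Z.} Strong approximation of stochastic Allen-Cahn equation with white noise. arXiv:1801.09348.

\bibitem{LQ2} {\sc Liu, Z., and Qiao, Z.} Strong approximation of monotone stochastic partial differential equations driven by multiplicative noise. arXiv:1811.05392.

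\bibitem{MP} {\sc Majee, A.~K., and Prohl, A.} Optimal strong rates of convergence for a space-time discretization of the stochastic Allen-Cahn equation with multiplicative noise. arXiv:1705.09997.

\bibitem{MW} {\sc Mourrat, J.-C., and Weber, H.} The dynamic $\Phi^4_3$ model comes down from infinity. {\em Comm. Math. Phys. 356} (2017).

\bibitem{Mueller} {\sc Mueller, C.} The critical parameter for the heat equation with a noise term to blow up in finite time. {\em Ann. Probab. 28} (2000).

\bibitem{MR} {\sc M\"uller-Gronbach, T., and Ritter, K.} Lower bounds and nonuniform time discretization for approximation of stochastic heat equations. {\em Found. Comput. Math. 7} (2007).

\bibitem{Salins} {\sc Salins, M.} Global solutions for the stochastic reaction-diffusion equation with super-linear multiplicative noise and strong dissipativity. {\em Electron. J. Probab. 27} (2022).

\bibitem{Shiga} {\sc Shiga, T.} Two contrasting properties of solutions for one-dimensional stochastic partial differential equations. {\em Canad. J. Math. 46} (1994).

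\bibitem{Wang} {\sc Wang, X.} An efficient explicit full-discrete scheme for strong approximation of stochastic Allen-Cahn equation. arXiv:1802.09413.

\bibitem{ZZC} {\sc Zhang, M., Zou, Y., and Cao, Y.} Optimal order weak error estimates of a full discretization to stochastic Allen-Cahn equation with Nemytskii type diffusions. arXiv:2611.37354.

\bibitem{Zygmund} {\sc Zygmund, A.} {\em Trigonometric series}, third ed. Cambridge University Press, 2002.

\end{thebibliography}
\end{document}
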